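\documentclass[a4paper,11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,dsfont,enumitem,cite}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{assumption}{Assumptions}

\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathds{1}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\GP}{\mathrm{GP}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\Pc}{\mathbb{P}^{\mathrm{can}}}
\newcommand{\Ec}{\mathbb{E}^{\mathrm{can}}}
\newcommand{\eth}{e^{\mathrm{th}}}

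\title{Large Deviations for the Bose--Einstein Condensate of the Interacting Gas in the Gross--Pitaevskii Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a dilute Bose gas with repulsive interactions, hard spheres included, in a three-dimensional box or trap. The gas is in its canonical Gibbs state at a fixed fraction of the critical temperature, and the interaction has Gross--Pitaevskii scaling. We prove that the occupation numbers of any finite orthonormal family of orbitals satisfy a large deviation principle, with a rate function given by the Gross--Pitaevskii functional. We also determine the exponential rates of both tails of the number of condensed particles. The right tail is that of the ideal gas, while the left tail depends on the scattering length. On the torus the rate function is not convex, and above Landau's threshold a strong depletion of the condensate is caused by a persistent current.
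\end{abstract}

\tableofcontents

\section{Introduction and Main Results}
\subsection{Background}

Experiments with cold atoms now resolve the fluctuations of the number $N_0$ of condensed particles \cite{Chr}, full counting statistics \cite{Her}, and correlations between momentum modes \cite{Ten}. The gases in these experiments are dilute, interacting and at positive temperature. A standard model for dilute gases is the Gross--Pitaevskii (GP) limit. Its ground state energy and the occurrence of condensation were established in \cite{LSY,LS}. At temperatures proportional to the critical one, the free energy and the expectation of $N_0$ were computed in \cite{DSY} for a harmonic trap and in \cite{DS} for the torus. Condensation of hard spheres in the thermodynamic limit at low temperature is the subject of the recent preprint \cite{OAI}.

The distribution of $N_0$ is best understood for the ideal gas. In the canonical ensemble its limit laws were found by Chatterjee and Diaconis \cite{CD}, and its large deviations by Deuchert and Li \cite{DL}. For $N$ particles at inverse temperature $\beta$ in three dimensions, the latter authors show that the left tail decays exponentially in $\beta N$ and the right tail exponentially in $N$. Both works use a representation of the occupation numbers by independent geometric random variables, which is lost when the particles interact.

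For interacting gases, large deviation principles are known for simplified Hamiltonians such as the Huang--Yang--Luttinger model \cite{BLP} and the superstable weakly imperfect gas \cite{BZ}. For pair potentials there are tail estimates in the ground state \cite{Rad,NR,BBR}, and in the Gibbs state at temperatures of order one \cite{NR}, where only $O(1)$ particles are excited. At temperatures proportional to the critical one, the typical fluctuations of the grand canonical mean-field gas were determined in \cite{DNN,DNR}. To our knowledge, no large deviation rate for $N_0$ has been identified at these temperatures for a gas with a general pair potential, even in the mean-field limit.

In this article we solve this problem in the GP limit, for all repulsive radial potentials of finite range and for general boxes and traps. The result says that the condensate behaves like a classical field $\phi$ of fixed mass with weight $\exp(-\beta N\cE(\phi))$, where $\cE$ is the GP functional. Thus $\cE$ governs the probability of every macroscopic shape of the condensate, and not only the most likely one.

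Two obstacles have to be overcome. First, $N_0$ does not commute with the Hamiltonian, and for hard spheres it does not even preserve its form domain. Its generating function is therefore not a ratio of partition functions. This is a well-known difficulty in the theory of quantum large deviations, see \cite{NeRe,Oga,KV}. Second, the rate function need not be convex, so the generating function of $N_0$ would not determine it anyway.

\subsection{Mathematical Setup}

The one-particle Hamiltonian is $h=-\Delta+V$ on $L^2(\Omega)$, and the pair potential is denoted by $v$.

\begin{assumption}\label{ass}
The function $v:\mathbb{R}^3\to[0,\infty]$ is measurable and radial, and it vanishes for $|x|>R_0$. The potential $V$ is real, and one of the following holds.
\begin{enumerate}
\item[(B)] \emph{Box.} $\Omega$ is the torus $\mathbb{T}^3=\mathbb{R}^3/\mathbb{Z}^3$, or a bounded connected Lipschitz domain in $\mathbb{R}^3$ with Dirichlet boundary conditions, and $V$ is bounded.
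\item[(T)] \emph{Trap.} $\Omega=\mathbb{R}^3$, $V$ is continuous, and $V(x)/|x|^\nu$ tends to a positive constant as $|x|\to\infty$, for some $\nu>0$.
\end{enumerate}
\end{assumption}

After adding a constant to $V$, the eigenvalues of $h$ are $0=E_0<E_1\le E_2\le\dots$. We denote real orthonormal eigenfunctions by $\varphi_j$. By Weyl's law \cite{RS4},
\begin{equation}\label{eq:weyl}
\#\{j:E_j\le\lambda\}=(L+o(1))\lambda^\alpha\qquad(\lambda\to\infty)
\end{equation}
with some $L>0$. In case (B) we have $\alpha=3/2$ and $L=|\Omega|/(6\pi^2)$, and in case (T) we have $\alpha=3/2+3/\nu$. We fix $b>b_{\mathrm c}$ and set
\begin{equation}\label{eq:beta}
\beta=bN^{-1/\alpha},\qquad b_{\mathrm c}=[L\alpha\Gamma(\alpha)\zeta(\alpha)]^{1/\alpha},\qquad \kappa=1-(b_{\mathrm c}/b)^\alpha .
\end{equation}
The number $\kappa\in(0,1)$ is the condensate fraction of the ideal gas.

The scattering length $\fa\in[0,R_0]$ of $v$ is characterized by
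\begin{equation}\label{eq:scat}
\min\Big\{\int_{|x|<\rho}|\nabla f|^2+\tfrac12v|f|^2\ :\ f=1\text{ on }|x|=\rho\Big\}=\frac{4\pi\fa}{1-\fa/\rho},\qquad\rho>R_0 .
\end{equation}
The minimizer $f_\rho$ is radial and takes values in $[0,1]$, see \cite[Appendix~C]{LSSY}. The Hamiltonian of the gas is
\begin{equation}
H_N=\sum_{i=1}^Nh_i+\sum_{i<j}v_N(x_i-x_j),\qquad v_N(x)=N^2v(Nx),
\end{equation}
on $L^2_{\mathrm{sym}}(\Omega^N)$. It is defined as a quadratic form. If the form domain is not dense, as for hard spheres, we extend $e^{-tH_N}$ by zero. The canonical Gibbs state is $\Gamma^\can_N=Z_N^{-1}e^{-\beta H_N}$ with $Z_N=\Tr e^{-\beta H_N}$.

For a normalized $u\in L^2(\Omega)$, the occupation number of $u$ is $N_u=\sum_i|u\rangle\langle u|_i=a^*(u)a(u)$. If $u_1,\dots,u_k$ are orthonormal, then the components of
\begin{equation}
X_N=N^{-1}(N_{u_1},\dots,N_{u_k})
\end{equation}
commute. The law of $X_N$ in a state $\Gamma$ is $A\mapsto\Tr[\one(X_N\in A)\Gamma]$. For $\Gamma=\Gamma^\can_N$ we write $\Pc$ and $\Ec$.

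Finally, let $\cS=\{\phi\in L^2(\Omega):\|\phi\|^2=\kappa\}$ and
\begin{equation}
\cE(\phi)=\langle\phi,h\phi\rangle+4\pi\fa\int_\Omega|\phi|^4,\qquad e^\GP=\min_{\cS}\cE,
\end{equation}
with $\cE=+\infty$ outside the form domain of $h$. The sublevel sets of $\cE$ in $\cS$ are compact in $L^2(\Omega)$. Up to a phase there is a unique minimizer $\sqrt\kappa\,u_0$, and $u_0>0$. It is the ground state of
\begin{equation}\label{eq:hGP}
h^\GP=h+8\pi\fa\kappa u_0^2-\mu^\GP,
\end{equation}
where the constant $\mu^\GP$ is such that $h^\GP u_0=0$, see \cite{LSY,LSSY}. We denote the next eigenvalue of $h^\GP$ by $E_1^\GP>0$. The number of condensed particles is $N_0=N_{u_0}$.

\subsection{Main Results}

Our first theorem is the large deviation principle.

\begin{theorem}\label{thm:LDP}
Let Assumptions~\ref{ass} hold, let $\beta$ be as in \eqref{eq:beta} with $b>b_{\mathrm c}$, and let $u_1,\dots,u_k\in L^2(\Omega)$ be orthonormal. For $x\in\mathbb{R}^k$ define
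\begin{equation}\label{eq:I}
I(x)=\inf\big\{\cE(\phi)-e^\GP\ :\ \phi\in\cS,\ |\langle u_i,\phi\rangle|^2=x_i\text{ for }i=1,\dots,k\big\}.
\end{equation}
Then $I$ has compact sublevel sets, and for every Borel set $A\subset\mathbb{R}^k$,
\begin{equation}
-\inf_{A^\circ}I\le\liminf_{N\to\infty}\frac{\log\Pc(X_N\in A)}{\beta N}\le\limsup_{N\to\infty}\frac{\log\Pc(X_N\in A)}{\beta N}\le-\inf_{\overline A}I .
\end{equation}
\end{theorem}

The second theorem gives the two tails of $N_0$. For $s\ge0$ we set
\begin{equation}
\fp(s)=-L\alpha b^{-\alpha}\int_0^\infty x^{\alpha-1}\log(1-e^{-x-s})\,\dd x .
\end{equation}

\begin{theorem}\label{thm:tails}
Under the assumptions of Theorem~\ref{thm:LDP} we have $\Ec[N_0]/N\to\kappa$, and the following holds.
\begin{enumerate}[label=(\alph*)]
\item \textbf{Left tail.} For $0<\eta<1$,
\begin{equation}
\Pc\big(N_0<(1-\eta)\Ec[N_0]\big)=\exp\big(-\beta NJ(\eta)+o(\beta N)\big),
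\end{equation}
where
\begin{equation}
J(\eta)=\min\big\{\cE(\phi)-e^\GP:\phi\in\cS,\ |\langle u_0,\phi\rangle|^2\le(1-\eta)\kappa\big\}.
\end{equation}
Moreover, $0\le J(\eta)-\eta\kappa E_1^\GP\le C\eta^2$ with $C$ independent of $\eta$.
\item \textbf{Right tail.} For $0<\eta<1/\kappa-1$,
\begin{equation}
\Pc\big(N_0>(1+\eta)\Ec[N_0]\big)=\exp\Big(N\inf_{s\ge0}\big[\fp(s)-\fp(0)+s(1-(1+\eta)\kappa)\big]+o(N)\Big).
\end{equation}
For $\eta>1/\kappa-1$ the event is empty if $N$ is large.
\end{enumerate}
\end{theorem}

The third theorem describes the effect of the interaction in the homogeneous gas, where $u_0=1$ and $E_1^\GP=E_1=4\pi^2$.

\begin{theorem}\label{thm:torus}
Let $\Omega=\mathbb{T}^3$, $V=0$ and $\fa>0$, and let $I$ be the rate function of $N_0/N$.
\begin{enumerate}[label=(\alph*)]
\item \textbf{Non-convexity.} For $0\le x\le\kappa$ we have $I(x)\ge4\pi^2(\kappa-x)$, with equality if and only if $x=0$ or $x=\kappa$. Hence $I$ is not convex, and $J(\eta)>4\pi^2\eta\kappa$ for $0<\eta<1$. However, for all $t\in\mathbb{R}$,
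\begin{equation}\label{eq:mgf}
\lim_{N\to\infty}\frac1{\beta N}\log\Ec\big[e^{-t\beta N_0}\big]=-\kappa\min\{t,4\pi^2\}.
\end{equation}
\item \textbf{Weak coupling.} If $\fa\kappa<3\pi/4$, then $J(\eta)<4\pi^2\kappa$ for all $0<\eta<1$.
\item \textbf{Strong coupling.} If $\fa\kappa>3\pi/4$, then there is $\eta_0\in(0,1)$ such that $J(\eta)=4\pi^2\kappa$ for $\eta_0<\eta<1$. Fix such an $\eta$ and $\epsilon>0$, and condition on $N_0<(1-\eta)\Ec[N_0]$. Then, with probability tending to one, one of the six plane waves $e^{\pm2\pi\ii x_j}$ is occupied by more than $(\kappa-\epsilon)N$ particles.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[label=(\alph*)]
\item Take $k=1$ and a normalized $u$ in the form domain of $h$. Theorem~\ref{thm:LDP} gives the probability of finding the whole condensate in the orbital $u$:
\[
\log\Pc\big(N_u>(\kappa-\epsilon)N\big)=-\beta N\big[\cE(\sqrt\kappa\,u)-e^\GP+o(1)\big]
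\]
as first $N\to\infty$ and then $\epsilon\to0$. The function $u$ may be complex, and it may carry vortices.
\item For $v=0$ we have $J(\eta)=\eta\kappa E_1$, and Theorem~\ref{thm:tails} reduces to parts (a) and (b) of \cite[Theorem~1]{DL} for our one-particle Hamiltonians. The interaction leaves the right tail unchanged. In the left tail it replaces $E_1$ by $E_1^\GP$ to first order in $\eta$, and it can make the rate nonlinear.
\item The limit \eqref{eq:mgf} does not depend on $\fa$. On the torus, exponential Markov inequalities for $N_0$ therefore yield only the rate of the ideal gas, which is not the true one.
\item The condition $\fa\kappa>3\pi/4$ is Landau's criterion for the stability of the slowest current on the torus. In part (c) of Theorem~\ref{thm:torus} the condensate is not destroyed but set in motion. Thermally populated currents were studied in a one-dimensional classical field model in \cite{CC}.
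\item The proof also gives the free energy up to $o(N)$, see \eqref{eq:free}. This formula is due to \cite{DSY} for the harmonic trap and to \cite{DS} for the torus; \cite{DS} also outlines the case of a Dirichlet cube. Our arguments use compactness and give no error rates. They do not cover the thermodynamic limit.
\end{enumerate}
\end{remark}

\section{Proofs of the main results}

Constants $C,c>0$ do not depend on $N$ and may change from line to line. All estimates are meant for large $N$. We often use that $\beta\to0$ and $\beta^{-1}\le CN^{2/3}$.

\subsection{Preparations and proof strategy}

We regard $N$-particle states as states on the Fock space over $L^2(\Omega)$, and write $\dd\Upsilon(\cdot)$ for second quantization. Let
\[
\cF(\Gamma)=\Tr[H_N\Gamma]-\beta^{-1}S(\Gamma),\qquad F_N=\min\cF=-\beta^{-1}\log Z_N,
\]
where $S(\Gamma)=-\Tr[\Gamma\log\Gamma]$. We need the following standard properties of the relative entropy $S(\Gamma|\Gamma')=\Tr[\Gamma(\log\Gamma-\log\Gamma')]$, see \cite{OP}. First,
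\begin{equation}\label{eq:ent1}
S(\Gamma|\Gamma_N^\can)=\beta(\cF(\Gamma)-F_N),\qquad\text{and}\qquad S(\Gamma|\Gamma')\le\log\lambda\quad\text{if }\Gamma\le\lambda\Gamma' .
\end{equation}
Second, the relative entropy does not increase under measurements. In particular, for an observable $Y\ge0$ and a projection $\Pi$,
\begin{align}
\Tr[Y\Gamma]&\le S(\Gamma|\Gamma')+\log\Tr[e^Y\Gamma'],\label{eq:ent2}\\
\Tr[\Pi\Gamma]\,\log\Tr[\Pi\Gamma']&\ge-S(\Gamma|\Gamma')-\log2 .\label{eq:ent3}
\end{align}

Since $\alpha>1$, Weyl's law implies
\begin{equation}\label{eq:sum}
\frac1N\sum_{j\ge1}\psi(\beta E_j)\to L\alpha b^{-\alpha}\int_0^\infty\psi(x)x^{\alpha-1}\dd x
\end{equation}
for every continuous $\psi$ with $|\psi(x)|\le Cx^{-1}e^{-cx}$, see \cite[Lemma~2.2]{DL}. We set $\kappa_s=1+\fp'(s)$. This is a continuous function that increases strictly from $\kappa_0=\kappa$ to $1$. By \eqref{eq:sum},
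\begin{equation}\label{eq:sum2}
-\frac1N\sum_{j\ge1}\log(1-e^{-\beta E_j-s})\to\fp(s),\qquad\frac1N\sum_{j\ge1}\frac1{e^{\beta E_j+s}-1}\to1-\kappa_s .
\end{equation}

The free energy, the density matrix and the density of the ideal thermal cloud are
\[
F^{\mathrm{id}}=\frac1\beta\sum_{j\ge1}\log(1-e^{-\beta E_j}),\qquad\gamma=\sum_{j\ge1}\frac{|\varphi_j\rangle\langle\varphi_j|}{e^{\beta E_j}-1},\qquad\varrho(x)=\gamma(x,x).
\]
In case (B) let $\gamma_\infty=\sum_{n\ge1}e^{nb\Delta}$ on $\mathbb{R}^3$, and in case (T) let $\gamma_\infty=0$. The kernel of $\gamma_\infty$ is continuous and translation invariant, and we denote its diagonal value by $\theta$. In case (B) we have $\theta=\zeta(3/2)(4\pi b)^{-3/2}=(1-\kappa)/|\Omega|$. We also define
\begin{equation}
\eth=4\pi\fa\big[4\theta\kappa+2\theta(1-\kappa)\big].
\end{equation}
Let $B_t$ be the ball of radius $t$ around the origin, and let $\ell=N^{-1/3}$. For $f\in L^2(B_3)$ and $x\in\Omega$ we set $f^x(y)=\ell^{-3/2}f((y-x)/\ell)$.

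\begin{lemma}\label{lem:cloud}
The functions $\varphi_j$ and $u_0$ are bounded, and $\|\varrho\|_\infty\le(\theta+o(1))N$. For $f\in L^2(B_3)$ and compact $D\subset\Omega$, we have $\langle f^x,\gamma f^x\rangle\to\langle f,\gamma_\infty f\rangle$ boundedly for $x\in D$.
\end{lemma}

\begin{proof}
As $V$ is bounded from below, the Feynman--Kac formula gives $e^{-th}(x,x)\le(1+Ct)(4\pi t)^{-3/2}$ for $t\le1$. Hence $e^{-h}$ maps $L^2$ to $L^\infty$. This shows that $\varphi_j$ is bounded, and so is $u_0=e^{-h^\GP}u_0\le Ce^{-h}u_0$. For $t\ge1$ we get $\sum_{j\ge1}e^{-tE_j}\varphi_j(x)^2\le Ce^{-tE_1}$. Therefore, for every $m\ge0$,
\begin{equation}\label{eq:loops}
\sum_{n>m}\sum_{j\ge1}e^{-n\beta E_j}\varphi_j(x)^2\le(4\pi\beta)^{-3/2}\sum_{n>m}n^{-3/2}+\frac C\beta .
\end{equation}
The choice $m=0$ gives the bound on $\varrho$. Since $\|f^x\|_1^2=\|f\|_1^2/N$, it also gives the last claim in case (T). In case (B) we have $\beta=b\ell^2$. Brownian scaling in the Feynman--Kac formula shows $\langle f^x,e^{-n\beta h}f^x\rangle\to\langle f,e^{nb\Delta}f\rangle$ for fixed $n$, and $\langle\varphi_0,f^x\rangle\to0$. By \eqref{eq:loops}, the terms with $n>m$ in $\gamma=\sum_{n\geq 1} e^{-n\beta h}\one(h>0)$ contribute at most $Cm^{-1/2}+o(1)$.
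\end{proof}

The theorems follow from three propositions. The first two compute the free energy of a gas whose condensate has a prescribed shape.

\begin{proposition}[Lower bound for the free energy]\label{prop:lower}
Let $\Gamma_N$ be $N$-particle states, defined for infinitely many $N$, with $\cF(\Gamma_N)\le F^{\mathrm{id}}+CN$. There are a subsequence and a probability measure $\mu$ on $\cS$ such that, along this subsequence,
\begin{equation}\label{eq:lower}
\liminf\frac{\cF(\Gamma_N)-F^{\mathrm{id}}}N\ge\eth+\int_\cS\cE(\phi)\,\dd\mu(\phi),
\end{equation}
and for all orthonormal $u_1,\dots,u_k$ the law of $X_N$ in $\Gamma_N$ converges weakly to the law of $(|\langle u_i,\phi\rangle|^2)_{i=1}^k$ under $\mu$.
\end{proposition}

\begin{proposition}[Trial states]\label{prop:upper}
Let $s\ge0$ and $\epsilon>0$, and let $u$ be a normalized finite linear combination of the $\varphi_j$. There are $N$-particle states $\Gamma_N$ in which $N_w/N\to\kappa_s|\langle w,u\rangle|^2$ in probability for every normalized $w$, and which satisfy
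\begin{align}
\limsup N^{-1}\big(\cF(\Gamma_N)-F^{\mathrm{id}}\big)&\le\eth+\cE(\sqrt\kappa\,u)+\epsilon&&\text{if }s=0,\label{eq:upper0}\\
\limsup N^{-1}\beta\cF(\Gamma_N)&\le-\fp(s)-s(1-\kappa_s)&&\text{if }s>0.\label{eq:uppers}
\end{align}
\end{proposition}

Finite linear combinations of the $\varphi_j$ are dense in the form domain of $h$, and $\cE$ is continuous in the form norm. The two propositions therefore imply
\begin{equation}\label{eq:free}
F_N=F^{\mathrm{id}}+N(\eth+e^\GP)+o(N).
\end{equation}
The third proposition says that $X_N$ commutes with the Gibbs state up to superexponentially small errors. We write $\|\cdot\|_{\mathrm{HS}}$ for the Hilbert--Schmidt norm.

\begin{proposition}[Approximate commutation]\label{prop:comm}
Let $u_1,\dots,u_k$ be orthonormal, and let $A_1,A_2\subset\mathbb{R}^k$ be at positive distance from each other. Then
\[
\lim_{N\to\infty}\frac1N\log\big\|\one(X_N\in A_1)\,(\Gamma_N^\can)^{1/2}\,\one(X_N\in A_2)\big\|_{\mathrm{HS}}=-\infty .
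\]
\end{proposition}

These statements are combined as follows. Lower bounds on probabilities come from the trial states and \eqref{eq:ent3}. For upper bounds we need a substitute for the Gibbs state conditioned on an event with projection $\Pi$. The state $\Pi\Gamma^\can_N\Pi$ is of no use, since for hard spheres its energy is in general infinite. Instead we normalize $(\Gamma_N^\can)^{1/2}\Pi(\Gamma_N^\can)^{1/2}$. Its free energy is controlled by \eqref{eq:ent1}, and Proposition~\ref{prop:comm} shows that it is concentrated near the event. Proposition~\ref{prop:lower} then applies to it.

Several ingredients have precedents. Softening the interaction with the kinetic energy of high momenta goes back to Dyson \cite{Dys} and Lieb, Seiringer and Solovej \cite{LSS}. It was combined with relative entropy bounds at positive temperature in \cite{Sei,DSY,DS}. The measure $\mu$ is a Wigner or de Finetti measure in the sense of \cite{AN,LNR}. Our trial states are of the Jastrow type used in \cite{DSY,DS}. States of the form $\Gamma^{1/2}Y\Gamma^{1/2}$ are used for concentration inequalities in \cite{DPR}, and off-diagonal bounds in the spirit of Proposition~\ref{prop:comm} are known for bounded local spin interactions \cite{AKL}. The two steps that we believe to be new in this context are the use of Talagrand's inequality to separate the condensate from the thermal cloud, and the path expansion that proves Proposition~\ref{prop:comm}.

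We prove the propositions in Sections~\ref{sec:lower}--\ref{sec:comm}, and the theorems in Sections~\ref{sec:LDP}--\ref{sec:torus}.

\subsection{Proof of Proposition~\ref{prop:lower}}\label{sec:lower}

We fix $0<\delta<1/4$, $0<r<1$ and a compact set $D\subset\Omega$, and put
\[
R=r\ell,\qquad\Lambda=\beta^{-1}(\log N)^2 .
\]
In this section $C$ does not depend on $\delta,r,D$, while $C'$ and the terms $o(\cdot)$ may. We denote by $\chi^t_y$ the indicator function of the shell $\{x:t/2<|x-y|<t\}$ divided by its volume.

\subsubsection*{Softening the interaction}

We use the following variant of the Dyson lemma of \cite{LSS}.

\begin{lemma}\label{lem:dyson}
Let $\psi=\xi+\vartheta$ with $\xi\in H^1(B_R)$ and $\vartheta\in H^2(B_R)$. Then
\[
\int_{B_R}|\nabla\xi|^2+\tfrac12v_N|\psi|^2\ \ge\ \frac{4\pi\fa}N(1-2\delta)\,|\langle\chi^R_0,\psi\rangle|^2-\frac{CR}{\delta N}\int_{B_R}|\Delta\vartheta|^2 .
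\]
\end{lemma}

\begin{proof}
Averaging over rotations does not increase any of the integrals and preserves $\langle\chi_0^R,\psi\rangle$. We may thus assume that $\xi$ and $\vartheta$ are radial. Let $r_0=R_0/N<R/2$ and $d^2=\int_{B_R}|\Delta\vartheta|^2$. From $4\pi t^2\vartheta'(t)=\int_{B_t}\Delta\vartheta$ we get $|\vartheta'(t)|\le(12\pi t)^{-1/2}d$. Hence
\[
\int_{B_{r_0}}|\nabla\vartheta|^2\le r_0^2d^2,\qquad|\vartheta(t)-\vartheta(r_0)|^2\le Rd^2\quad\text{for }r_0\le t\le R .
\]
Let $\tilde\psi=\psi$ on $B_{r_0}$ and $\tilde\psi=\xi+\vartheta(r_0)$ outside $B_{r_0}$. For $R/2<t<R$, the rescaled version of \eqref{eq:scat} gives
\begin{align*}
(1+\delta)\int_{B_R}\big(|\nabla\xi|^2+\tfrac12v_N|\psi|^2\big)+\frac2\delta r_0^2d^2&\ge\int_{B_t}|\nabla\tilde\psi|^2+\tfrac12v_N|\tilde\psi|^2\ge\frac{4\pi\fa}N|\tilde\psi(t)|^2\\
&\ge\frac{4\pi\fa}N\Big[(1-\delta)|\psi(t)|^2-\frac R\delta d^2\Big].
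\end{align*}
We average over the shell, and use Jensen's inequality and $r_0^2\le R_0R/N$.
\end{proof}

Write $H_N=\sum_i[h_i+\frac12\sum_{j\ne i}v_N(x_i-x_j)]$. Fix $i$ and the positions $x_j$, $j\ne i$, and define
\[
\Theta_{ij}=\one\big(\operatorname{dist}(x_j,D)<R\big)\prod_{m\ne i,j}\one(|x_j-x_m|\ge2R).
\]
The balls $x_j+B_R$ with $\Theta_{ij}=1$ are disjoint, and they lie in a fixed compact subset of $\Omega$. We split a function $\psi$ of $x_i$ into $\xi=\one(h>\Lambda)\psi$ and $\vartheta=\one(h\le\Lambda)\psi$. Since $V\ge-C$ and $\Lambda\to\infty$,
\[
\langle\xi,h\xi\rangle\ge\delta\langle\xi,h\xi\rangle+(1-2\delta)\|\nabla\xi\|^2 .
\]
Since $\Delta\vartheta=(V-h)\vartheta$, the function $\vartheta$ is locally in $H^2$, and the integral of $|\Delta\vartheta|^2$ over the union of the balls is at most $2\|h\vartheta\|^2+C'\|\psi\|^2$. We apply Lemma~\ref{lem:dyson} in each ball, drop the remaining interactions and sum over $i$. The result is
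\begin{equation}\label{eq:soft}
H_N\ge\dd\Upsilon(\tilde h)+\frac{4\pi\fa}N(1-4\delta)W-o(N),\qquad W=\sum_{i\ne j}\Theta_{ij}\,|\chi^R_{x_j}\rangle\langle\chi^R_{x_j}|_i\ge0 .
\end{equation}
Here $\tilde h\varphi_j=\tilde E_j\varphi_j$ with
\[
\tilde E_j=\begin{cases}E_j-c_NE_j^2&\text{if }E_j\le\Lambda,\\ \delta E_j&\text{if }E_j>\Lambda,\end{cases}\qquad c_N=\frac{Cr}\delta N^{-4/3}.
\]
As $c_N\Lambda\to0$, we have $\delta E_j\le\tilde E_j\le E_j$, and $\tilde E_j/E_j\to1$ uniformly for $0<E_j\le\Lambda$.

Let $\tilde G$ be the grand canonical Gibbs state of $\dd\Upsilon(\tilde h)$, with zero chemical potential, on the Fock space over $\varphi_0^\perp$. Denote its free energy by $\tilde F$ and its one-particle density matrix by $\tilde\gamma\ge\gamma$. Since $\beta\Lambda=(\log N)^2$, the modes with $E_j>\Lambda$ contribute $o(1)$ to the sums in the next two formulas. By concavity and \eqref{eq:sum},
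\begin{equation}\label{eq:Ftilde}
F^{\mathrm{id}}-\tilde F\le\sum_{j\ge1}\frac{E_j-\tilde E_j}{e^{\beta\tilde E_j}-1}\le Cc_N\beta^{-2}N+o(1)\le\frac{Cr}\delta N .
\end{equation}
Moreover, for fixed $K\ge0$ and $|t|\le\delta E_{K+1}/2$,
\begin{equation}\label{eq:Ntilde}
\frac1N\sum_{j>K}\frac1{e^{\beta(\tilde E_j-t)}-1}\to1-\kappa .
\end{equation}
Indeed, for every $\epsilon>0$, all $j$ with $E_j\le\Lambda$ apart from boundedly many satisfy $|\tilde E_j-t-E_j|\le\epsilon E_j$. Each exceptional term is $O(\beta^{-1})=o(N)$, so \eqref{eq:sum} applies. In particular, $\Tr[\tilde\gamma-\gamma]=o(N)$. We also note that $\|\tilde\gamma\|\le C'/\beta$.

Let $\Gamma_N^+$ be the restriction of $\Gamma_N$ to the Fock space over $\varphi_0^\perp$, and put $S_N=S(\Gamma_N^+|\tilde G)$. The restriction to the mode $\varphi_0$ has rank at most $N+1$. Subadditivity of the entropy thus gives $S(\Gamma_N)\le S(\Gamma_N^+)+\log(N+1)$. Together with \eqref{eq:soft} and \eqref{eq:Ftilde}, this shows
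\begin{equation}\label{eq:main}
\frac{\cF(\Gamma_N)-F^{\mathrm{id}}}N\ge\frac{S_N}{\beta N}+4\pi\fa(1-4\delta)\frac{\Tr[W\Gamma_N]}{N^2}-\frac{Cr}\delta-o(1).
\end{equation}
In particular, $S_N\le C'\beta N$. From \eqref{eq:ent2} with $Y=\beta\,\dd\Upsilon(\tilde h)/2$ and \eqref{eq:sum} we also obtain
\begin{equation}\label{eq:kin}
\Tr[\dd\Upsilon(-\Delta)\Gamma_N]\le C'N/\beta\le C'N^{5/3}.
\end{equation}

\subsubsection*{The condensate wave function}

Let $\Gamma_{N,K}$ be the restriction of $\Gamma_N$ to the modes $\varphi_0,\dots,\varphi_K$, and let $|z\rangle$ denote coherent states. The Husimi functions $\pi^{-K-1}\langle z|\Gamma_{N,K}|z\rangle$ are consistent probability densities on $\mathbb{C}^{K+1}$. They define a random sequence $z=(z_j)_{j\ge0}$. For $f\in L^2(\Omega)$, the series $z(f)=\sum_j\langle f,\varphi_j\rangle z_j$ converges in mean square. Anti-normal ordering gives $\mathbb{E}|z(f)|^2=\|f\|^2+\Tr[a^*(f)a(f)\Gamma_N]$ and
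\begin{equation}\label{eq:char}
\Tr\big[e^{\ii(a(f)+a^*(f))}\Gamma_N\big]=e^{\|f\|^2/2}\,\mathbb{E}\,e^{2\ii\Re z(f)} .
\end{equation}
Since $\mathbb{E}|z_j|^2\le N+1$, we can pass to a subsequence along which $z/\sqrt N$ converges in law in the product topology. We call the limit law $\mu$. The subsequence and $\mu$ do not depend on $\delta,r,D$.

The same construction applied to $\tilde G$ gives independent centered complex Gaussian variables $g_j$, $j\ge1$, with $\mathbb{E}|g_j|^2=(1-e^{-\beta\tilde E_j})^{-1}$. The Husimi function is the outcome distribution of a measurement. Hence the relative entropy of the law of $(z_j)_{j\ge1}$ with respect to that of $(g_j)_{j\ge1}$ is at most $S_N$.

Talagrand's inequality \cite[Theorem~1.1]{Tal} states that a law on $\mathbb{R}^{\mathbb{N}}$ with relative entropy $S$ with respect to the standard Gaussian product measure can be coupled to that measure with expected squared $\ell^2$-distance at most $2S$. After rescaling the coordinates, we obtain a coupling of $z$ and $g$ with
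\begin{equation}\label{eq:tal}
\mathbb{E}\sum_{j\ge1}(1-e^{-\beta\tilde E_j})\,|z_j-g_j|^2\le S_N .
\end{equation}
Let $g_0$ be an independent complex Gaussian variable with $\mathbb{E}|g_0|^2=1$, and define the random function
\[
\phi_N=N^{-1/2}\sum_{j\ge0}(z_j-g_j)\varphi_j\in L^2(\Omega).
\]
Then
\begin{equation}\label{eq:split}
z(f)=\sqrt N\langle f,\phi_N\rangle+g(f),\qquad\mathbb{E}|g(f)|^2=\langle f,(1+\tilde\gamma)f\rangle\le C'\beta^{-1}\|f\|^2 .
\end{equation}
As $\beta^{-1}=o(N)$, the coefficients of $\phi_N$ converge in law to $\mu$. For fixed $j$ we have $(1-e^{-\beta\tilde E_j})/\beta\to E_j$. Thus \eqref{eq:tal} and Fatou's lemma show that $\mu$ is a measure on the form domain of $h$, and that
\begin{equation}\label{eq:kinetic}
\int\langle\phi,h\phi\rangle\,\dd\mu(\phi)\le\liminf\frac{S_N}{\beta N}.
\end{equation}
Moreover, \eqref{eq:tal} gives $\limsup_N\mathbb{E}\sum_{j>K}|\langle\varphi_j,\phi_N\rangle|^2\le C'/E_{K+1}$. Therefore $\phi_N$ converges in law to $\mu$ as a random element of $L^2(\Omega)$. In particular, the sequence $\phi_N$ is tight.

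Let $u_1,\dots,u_k$ be orthonormal. By \eqref{eq:split}, the vector $(|z(u_i)|^2/N)_i$ converges in law to $(|\langle u_i,\phi\rangle|^2)_i$. By \eqref{eq:char}, the law of $(z(u_i))_i$ is the Husimi function of the restriction of $\Gamma_N$ to these $k$ modes. Integrating out the phases shows that $(|z(u_i)|^2)_i$ can be sampled as follows. One first samples the occupation numbers $n_i$ of the $u_i$, and then independent variables with densities $e^{-t}t^{n_i}/n_i!$. These variables have mean and variance $n_i+1\le N+1$. Hence $X_N$ has the same limit law as $(|z(u_i)|^2/N)_i$, as claimed.

Next we show that $\mu(\cS)=1$. Let $N_{>K}=\sum_{j>K}N_{\varphi_j}$ and $t=\delta E_{K+1}/2$. Integration of \eqref{eq:Ntilde} gives
\[
\log\Tr[e^{\pm t\beta N_{>K}}\tilde G]=\pm t\beta N(1-\kappa)+o(\beta N).
\]
From \eqref{eq:ent2} with $Y=t\beta|N_{>K}-(1-\kappa)N|$ we conclude that
\[
\limsup N^{-1}\Tr\big[|N_{>K}-(1-\kappa)N|\,\Gamma_N\big]\le C'/E_{K+1}.
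\]
In the state $\Gamma_N$ we have $N_{>K}=N-\sum_{j\le K}N_{\varphi_j}$. The previous paragraph therefore gives
\[
\int\Big|\sum_{j\le K}|\langle\varphi_j,\phi\rangle|^2-\kappa\Big|\,\dd\mu(\phi)\le C'/E_{K+1},
\]
and we let $K\to\infty$.

\subsubsection*{The local state}

For $x\in D$, the isometry $f\mapsto f^x$ identifies the Fock space over $L^2(B_3)$ with a tensor factor of the Fock space over $L^2(\Omega)$. Let $\sigma_{N,x}$ be the restriction of $\Gamma_N$ to this factor, and let $\sigma_N=\int_D\sigma_{N,x}\dd x$. Let $\Phi$ be the stationary centered complex Gaussian field on $\mathbb{R}^3$ with covariance $\gamma_\infty$ and vanishing pseudo-covariance. It is continuous in mean square, and $\mathbb{E}|\Phi(0)|^2=\theta$.

\begin{lemma}\label{lem:local}
In trace norm,
\[
\sigma_N\to\sigma=\int\dd\mu(\phi)\int_D\dd x\ \mathbb{E}\,|\phi(x)+\Phi\rangle\langle\phi(x)+\Phi| .
\]
Here $|\phi(x)+\Phi\rangle$ is the coherent state of the function $y\mapsto\phi(x)+\Phi(y)$ on $B_3$.
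\end{lemma}

For the Gibbs state of the mean-field gas, a related local limit was obtained in \cite{DNR}.

\begin{proof}
Let $\Delta_{\mathrm N}$ be the Neumann Laplacian on $B_3$. By Fubini's theorem and \eqref{eq:kin},
\[
\Tr[\dd\Upsilon(1-\Delta_{\mathrm N})\sigma_N]\le|B_3|\,\ell^3\big(N+\ell^2\Tr[\dd\Upsilon(-\Delta)\Gamma_N]\big)\le C' .
\]
The operator $\dd\Upsilon(1-\Delta_{\mathrm N})$ has compact resolvent, so the sequence $\sigma_N$ is relatively compact in trace norm. A trace class operator is determined by its traces against Weyl operators. In view of \eqref{eq:char}, it suffices to show that for $f\in L^2(B_3)$ and $m=\int\overline f$,
\begin{equation}\label{eq:goal}
\mathbb{E}\int_De^{2\ii\Re z(f^x)}\dd x\to e^{-\|f\|^2-\langle f,\gamma_\infty f\rangle}\int\dd\mu(\phi)\int_De^{2\ii\Re(m\phi(x))}\dd x .
\end{equation}

We use the decomposition \eqref{eq:split}. The linear maps
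\[
\phi\mapsto\Big(x\mapsto\sqrt N\langle f^x,\phi\rangle=\int\overline{f(y)}\phi(x+\ell y)\,\dd y\Big)
\]
from $L^2(\Omega)$ to $L^2(D)$ have norm at most $\|f\|_1$. This means that
\begin{equation}\label{eq:frame}
\int_D|f^x\rangle\langle f^x|\,\dd x\le N^{-1}\|f\|_1^2 .
\end{equation}
These maps converge strongly, and hence uniformly on compact sets, to $\phi\mapsto m\phi$. Since $\phi_N$ is tight, we may replace $z(f^x)$ in \eqref{eq:goal} by $m\phi_N(x)+g(f^x)$.

Let $Y_N(x)=e^{2\ii\Re g(f^x)}$. Then $\mathbb{E}Y_N(x)=\exp(-\|f\|^2-\langle f^x,\tilde\gamma f^x\rangle)$. By \eqref{eq:frame}, $\Tr[\tilde\gamma-\gamma]=o(N)$ and Lemma~\ref{lem:cloud}, this function converges in $L^1(D)$ to $\exp(-\|f\|^2-\langle f,\gamma_\infty f\rangle)$.

For centered jointly Gaussian real variables $U,U'$ we have $|\mathrm{Cov}(e^{\ii U},e^{\ii U'})|\le|\mathbb{E}UU'|$. Hence
\[
|\mathrm{Cov}(Y_N(x),Y_N(x'))|\le2|\langle f^x,f^{x'}\rangle|+2|\langle f^x,\tilde\gamma f^{x'}\rangle| .
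\]
The first term is bounded and vanishes for $|x-x'|>6\ell$. By \eqref{eq:frame}, the squared $L^2(D\times D)$-norm of the second term is at most $4N^{-2}\|f\|_1^4\Tr\tilde\gamma^2=O((\beta N)^{-1})$. It follows that $\int_D(Y_N-\mathbb{E}Y_N)\psi\to0$ in probability for each fixed $\psi\in L^2(D)$. Because $|Y_N-\mathbb{E}Y_N|\le2$, the same is true for the supremum over $\psi$ in a compact subset of $L^2(D)$. The random functions $e^{2\ii\Re(m\phi_N)}$ are tight in $L^2(D)$, so we may replace $Y_N$ by $\mathbb{E}Y_N$. Now \eqref{eq:goal} follows from the convergence in law of $\phi_N$.
\end{proof}

\subsubsection*{Conclusion}

On the Fock space over $L^2(B_3)$ we define, in each particle number sector,
\[
w=\frac1{|B_r|}\sum_{i\ne j}\one(|y_j|<r)\prod_{m\ne i,j}\one(|y_j-y_m|\ge2r)\ |\chi^r_{y_j}\rangle\langle\chi^r_{y_j}|_i .
\]
This operator is bounded. Indeed, $|\chi^r_{y_j}\rangle\langle\chi^r_{y_j}|_i\le Cr^{-3}\one(|y_i-y_j|<r)$, and for any configuration at most two of the resulting products of indicator functions are nonzero.

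Under the isometry $f\mapsto f^x$, the operator $|\chi^r_y\rangle\langle\chi^r_y|$ becomes $\ell^3|\chi^R_{x+\ell y}\rangle\langle\chi^R_{x+\ell y}|$. Moreover, $\int_D\one(|x_j-x|<R)\dd x\le\ell^3|B_r|\,\one(\operatorname{dist}(x_j,D)<R)$. Consequently, $\Tr[w\sigma_N]\le N^{-2}\Tr[W\Gamma_N]$. We use Lemma~\ref{lem:local}, compute the expectation of $w$ in a coherent state, and use the stationarity of $\Phi$. With $\Psi=\phi(x)+\Phi$, this gives
\begin{equation}\label{eq:quartic}
\liminf\frac{\Tr[W\Gamma_N]}{N^2}\ge\Tr[w\sigma]=\int\dd\mu(\phi)\int_D\dd x\ \mathbb{E}\Big[|\Psi(0)|^2\,|\langle\chi_0^r,\Psi\rangle|^2\,e^{-\int_{B_{2r}}|\Psi|^2}\Big].
\end{equation}
As $r\to0$, the expression in square brackets converges in probability to $|\Psi(0)|^4$, and
\[
\mathbb{E}|\Psi(0)|^4=|\phi(x)|^4+4\theta|\phi(x)|^2+2\theta^2 .
\]
We insert \eqref{eq:kinetic} and \eqref{eq:quartic} into \eqref{eq:main}. Then we let $r\to0$, using Fatou's lemma, and afterwards $\delta\to0$ and $D\uparrow\Omega$. Since $\|\phi\|^2=\kappa$ and $\int_\Omega\theta^2=\theta(1-\kappa)$, we obtain \eqref{eq:lower}. \qed

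\subsection{Proof of Proposition~\ref{prop:upper}}\label{sec:upper}

\subsubsection*{The uncorrelated state}

Let $P_K$ be the projection onto the span of $\varphi_0,\dots,\varphi_K$, with $K$ such that $P_Ku=u$. For a configuration $n=(n_j)_{j>K}$ we write $|n|=\sum_jn_j$ and $E(n)=\sum_jE_jn_j$. Under the product law proportional to $e^{-\beta E(n)-s|n|}$, the mean of $|n|$ is $(1-\kappa_s+o(1))N$ by \eqref{eq:sum2}, and its variance is at most $CN/\beta=o(N^2)$. We can thus choose $\delta_N\to0$ such that the set
\[
\mathcal{A}=\big\{n:\big||n|-(1-\kappa_s)N\big|\le\delta_NN\big\}
\]
has probability $q_N\to1$.

For $n\in\mathcal{A}$, let $\Psi_n$ be the normalized symmetric product with $N-|n|$ particles in $u$ and $n_j$ particles in $\varphi_j$, $j>K$. We define
\[
\Gamma^0=\sum_{n\in\mathcal{A}}\lambda_n|\Psi_n\rangle\langle\Psi_n|,\qquad\lambda_n=\frac{e^{-\beta E(n)-s|n|}}{Z^0},\qquad Z^0=q_N\prod_{j>K}\frac1{1-e^{-\beta E_j-s}} .
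\]
Then $\log Z^0=N\fp(s)+o(N)$. For $s=0$ we have the sharper estimate $\log Z^0=-\beta F^{\mathrm{id}}+O(\log N)$.

Let $w$ be normalized, and write $w=\langle u,w\rangle u+w'$. We have
\[
\|a(w')(\Gamma^0)^{1/2}\|^2_{\mathrm{HS}}\le q_N^{-1}\|\gamma\|=o(N).
\]
Annihilation operators of unit vectors commute and have norm at most $\sqrt N$ on states with at most $N$ particles. Hence, for $m=1,2$,
\[
\|a(w)^m(\Gamma^0)^{1/2}\|^2_{\mathrm{HS}}=|\langle u,w\rangle|^{2m}\|a(u)^m(\Gamma^0)^{1/2}\|_{\mathrm{HS}}^2+o(N^m)=\big(\kappa_s|\langle u,w\rangle|^2N\big)^m+o(N^m).
\]
These are the expectations of $N_w$ and $N_w(N_w-1)$. Thus $N_w/N\to\kappa_s|\langle w,u\rangle|^2$ in probability in the state $\Gamma^0$.

Next we bound the densities $\varrho^{(m)}$ of $\Gamma^0$, normalized to have integral $N!/(N-m)!$. On $\Psi_n$ the operator $a_x$ acts as $u(x)a(u)+a_x^>$, where $a^>_x=\sum_{j>K}\varphi_j(x)a(\varphi_j)$. Terms with different numbers of factors $a(u)$ give orthogonal vectors, and each factor $a(u)$ contributes at most $(\kappa_s+\delta_N)N$ to the squared norm. For the remaining factors we drop the condition $n\in\mathcal{A}$ and use Wick's theorem, which gives
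\[
\Tr[a^{>*}_{x_1}\cdots a^{>*}_{x_m}a^>_{x_m}\cdots a^>_{x_1}\Gamma^0]\le q_N^{-1}\,m!\,\varrho(x_1)\cdots\varrho(x_m).
\]
With $\varrho_{\mathrm c}=(\kappa_s+\delta_N)N|u|^2$ we find
\begin{align*}
q_N\varrho^{(2)}(x,y)&\le\varrho_{\mathrm c}(x)\varrho_{\mathrm c}(y)+2\varrho_{\mathrm c}(x)\varrho(y)+2\varrho(x)\varrho_{\mathrm c}(y)+2\varrho(x)\varrho(y),\\
\varrho^{(3)}(x_1,x_2,x_3)&\le C\prod_{i=1}^3\big(\varrho_{\mathrm c}(x_i)+\varrho(x_i)\big).
\end{align*}
By Lemma~\ref{lem:cloud}, \eqref{eq:sum2} and Young's inequality, we have for all $U\ge0$
\begin{align}
\iint U(x-y)\varrho^{(2)}(x,y)&\le N^2\|U\|_1\big[\kappa_s^2\|u\|_4^4+4\theta\kappa_s+2\theta(1-\kappa)+o(1)\big],\label{eq:two}\\
\iiint U(x-y)U(x-y')\varrho^{(3)}(x,y,y')&\le CN^3\|U\|_1^2 .\label{eq:three}
\end{align}

\subsubsection*{Adding correlations}

Fix $\rho>R_0$. Let $f(x)=f_\rho(Nx)$, where the minimizer $f_\rho$ in \eqref{eq:scat} is extended by $1$. We define
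\[
\Xi=\prod_{i<j}f(x_i-x_j),\qquad m_N=\Tr[\Xi^2\Gamma^0],\qquad\Gamma_N=m_N^{-1}\,\Xi\,\Gamma^0\,\Xi .
\]
Since $1-\Xi^2\le\sum_{i<j}(1-f^2)(x_i-x_j)$, the bound \eqref{eq:two} gives $1-m_N\le C/N$. Hence $\|\Gamma_N-\Gamma^0\|_1\to0$, which proves the claim about $N_w$.

The state $\Gamma'=m_N^{-1}(\Gamma^0)^{1/2}\Xi^2(\Gamma^0)^{1/2}$ has the same nonzero eigenvalues as $\Gamma_N$, and $\Gamma'\le\Gamma^0/m_N$. By \eqref{eq:ent1},
\begin{equation}\label{eq:trialS}
-S(\Gamma_N)\le\Tr[\Gamma'\log\Gamma^0]-\log m_N=-\sum_n\frac{\lambda_n\|\Xi\Psi_n\|^2}{m_N}\big(\beta E(n)+s|n|\big)-\log(Z^0m_N).
\end{equation}
Let $T=\dd\Upsilon(hP_K)$, so that $0\le T\le E_KN$ and $\dd\Upsilon(h)\Psi_n=(E(n)+T)\Psi_n$. An integration by parts gives
\begin{equation}\label{eq:trialE}
\langle\Xi\Psi_n,H_N\Xi\Psi_n\rangle=E(n)\|\Xi\Psi_n\|^2+\Re\langle\Xi^2\Psi_n,T\Psi_n\rangle+\langle\Psi_n,\mathcal{U}\Psi_n\rangle,
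\end{equation}
where $\mathcal{U}=|\nabla\Xi|^2+\Xi^2\sum_{i<j}v_N(x_i-x_j)$. The terms with $E(n)$ in \eqref{eq:trialS} and \eqref{eq:trialE} cancel in the free energy. Therefore
\begin{equation}\label{eq:trialF}
\cF(\Gamma_N)\le-\frac{\log(Z^0m_N)+s(1-\kappa_s-\delta_N)N}\beta+\frac{\Re\Tr[\Xi^2T\Gamma^0]+\Tr[\mathcal{U}\Gamma^0]}{m_N}.
\end{equation}

As $m_N\to1$, we have $\Re\Tr[\Xi^2T\Gamma^0]=\kappa_sN\langle u,hu\rangle+o(N)$. Since $0\le f\le1$,
\[
\mathcal{U}\le\sum_{i\ne j}\big(|\nabla f|^2+\tfrac12v_Nf^2\big)(x_i-x_j)+\sum_{i,j,m\text{ distinct}}|\nabla f(x_i-x_j)|\,|\nabla f(x_i-x_m)| .
\]
The function in the first sum has integral $4\pi\fa/[N(1-\fa/\rho)]$, and $\|\nabla f\|_1\le CN^{-2}$. Hence \eqref{eq:two} and \eqref{eq:three} yield
\[
\Tr[\mathcal{U}\Gamma^0]\le\frac{4\pi\fa N}{1-\fa/\rho}\big[\kappa_s^2\|u\|_4^4+4\theta\kappa_s+2\theta(1-\kappa)\big]+o(N).
\]
For $s=0$ and $\rho$ large enough, \eqref{eq:trialF} becomes \eqref{eq:upper0}. For $s>0$ the last term in \eqref{eq:trialF} is $O(N)$, and \eqref{eq:uppers} follows because $\beta\to0$. \qed

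\subsection{Proof of Proposition~\ref{prop:comm}}\label{sec:comm}

Let $\tau=\beta/4$. For a normalized $u\in L^2(\Omega)$, let $P=|u\rangle\langle u|$ and $Q=1-P$. For $M\subset\{1,\dots,N\}$ we write $P_M=\prod_{i\in M}P_i$ and $Q_M=\prod_{i\in M}Q_i$. The following lemma concerns the space $L^2(\Omega^N)$ without symmetry. It expresses that a particle can hardly leave the orbital $u$ in time $\tau$ without a collision, and that collisions are unlikely.

\begin{lemma}\label{lem:path}
There is a sequence $\epsilon_N\to0$ such that $\|P_Me^{-\tau H_N}Q_M\|\le C^N\epsilon_N^{|M|}$ for all $M$.
\end{lemma}

\begin{proof}
\emph{Step 1: Expansion.} Let $\omega_1,\dots,\omega_N$ be independent Brownian motions with generator $\Delta$ on $\mathbb{R}^3$ or $\mathbb{T}^3$, started at $X=(x_1,\dots,x_N)$. The Feynman--Kac formula \cite{Sim} reads
\[
(e^{-\tau H_N}\Psi)(X)=\mathbb{E}_X\Big[\prod_ik_i\prod_{i<j}t_{ij}\ \Psi(\omega(\tau))\Big],
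\]
where
\[
k_i=\one(\omega_i([0,\tau])\subset\Omega)\,e^{-\int_0^\tau V(\omega_i)}\in[0,C],\qquad t_{ij}=e^{-\int_0^\tau v_N(\omega_i-\omega_j)}\in[0,1].
\]
For unbounded $v$ it follows by monotone convergence from the formula for $\min\{v,n\}$. We say that $i$ \emph{meets} $j$ if $|\omega_i(t)-\omega_j(t)|\le r_0=R_0/N$ for some $t\le\tau$. If $i$ does not meet $j$, then $t_{ij}=1$.

For $A\subset M$, let $t(A)$ be the product of the $t_{ij}$ over all pairs in $A\cup M^{\mathrm c}$, and put
\[
d(A)=\sum_{A'\subset A}(-1)^{|A\setminus A'|}t(A').
\]
By inclusion--exclusion, $t(M)=\sum_{A\subset M}d(A)$. The variable $d(A)$ depends only on the paths with labels in $A\cup M^{\mathrm c}$, and $|d(A)|\le2^{|A|}$. If some $i\in A$ meets no other label in $A\cup M^{\mathrm c}$, the terms in $d(A)$ cancel in pairs. Thus $d(A)$ vanishes outside the event $\mathcal{M}_A$ that every $i\in A$ meets another label in $A\cup M^{\mathrm c}$. We obtain
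\[
e^{-\tau H_N}=\sum_{A\subset M}K_A\otimes(e^{-\tau h})^{\otimes(M\setminus A)},\qquad(K_A\Psi)(X)=\mathbb{E}_X\Big[d(A)\prod_{i\in A\cup M^{\mathrm c}}k_i\ \Psi(\omega(\tau))\Big],
\]
where $K_A$ acts on the variables in $A\cup M^{\mathrm c}$. Since $\|Pe^{-\tau h}Q\|\le\|e^{-\tau h}u-u\|$,
\begin{equation}\label{eq:exp}
\|P_Me^{-\tau H_N}Q_M\|\le\sum_{A\subset M}\|P_AK_A\|\ \|e^{-\tau h}u-u\|^{|M\setminus A|}.
\end{equation}

We write $X=(X_A,X')$. Let $\mathbb{P}_{u,X'}$ be the law of the paths when the starting points $X_A$ are independent with density $|u|^2$ and $X'$ is fixed. We extend $\Psi$ by zero and apply the Cauchy--Schwarz inequality jointly in $X_A$ and the paths:
\[
\Big|\int\overline{u^{\otimes A}(X_A)}\,(K_A\Psi)(X)\,\dd X_A\Big|^2\le C^N\,\mathbb{P}_{u,X'}(\mathcal{M}_A)\int\mathbb{E}_X|\Psi(\omega(\tau))|^2\,\dd X_A .
\]
The free heat semigroup preserves Lebesgue measure. Integration over $X'$ therefore gives
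\begin{equation}\label{eq:PK}
\|P_AK_A\|^2\le C^N\sup_{X'}\mathbb{P}_{u,X'}(\mathcal{M}_A).
\end{equation}

\emph{Step 2: Collisions.} We cut each path at the successive times at which it has moved a distance $r_0$ from the previous cutting point. The durations of the pieces are independent copies of $r_0^2T_1$, where $T_1>0$ is the exit time from the unit ball. The probability that $n$ pieces are completed by time $\tau$ is at most $e^{\tau/r_0^2}(\mathbb{E}e^{-T_1})^n$. We have $\tau/r_0^2\ge cN^{4/3}$. Hence, for a sufficiently large constant $C_1$, the event $\mathcal{G}$ that every path has at most $C_1\tau/r_0^2$ pieces in $[0,\tau]$ satisfies
\[
\mathbb{P}(\mathcal{G}^{\mathrm c})\le Ne^{-cN^{4/3}}.
\]
This event depends only on the increments of the paths.

Suppose that $\mathcal{G}$ holds, and fix the path $\omega_j$ and the increments of $\omega_i$. The starting points $x_i$ for which $i$ meets $j$ are covered by $2C_1\tau/r_0^2$ balls of radius $3r_0$. Their volume is at most $C\tau r_0\le C\tau/N$.

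On $\mathcal{M}_A$, choose for each $i\in A$ a partner $\pi(i)\ne i$ in $A\cup M^{\mathrm c}$ that it meets. Consider the graph on $A$ formed by those edges $\{i,\pi(i)\}$ that lie in $A$. No subgraph has more edges than vertices, so every subgraph has a vertex of degree at most two, and the graph can be colored with three colors. The largest color class is a set $A'\subset A$ with $|A'|\ge|A|/3$, all of whose elements meet a label outside $A'$.

Fix such a set $A'$, and condition on all increments and on the starting points outside $A'$. On $\mathcal{G}$, each $x_i$ with $i\in A'$ then has to lie in a given set of volume at most $C\tau$. These points are independent with density $|u|^2$. With $\varpi(t)=\sup_{|\mathcal{O}|\le t}\int_{\mathcal{O}}|u|^2$, a union bound over $A'$ gives
\begin{equation}\label{eq:coll}
\mathbb{P}_{u,X'}(\mathcal{M}_A)\le2^{|A|}\varpi(C\tau)^{|A|/3}+Ne^{-cN^{4/3}}.
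\end{equation}
As $N\to\infty$, both $\varpi(C\tau)$ and $\|e^{-\tau h}u-u\|$ tend to zero. The last term in \eqref{eq:coll} is at most $(e^{-cN^{1/3}/2})^{|A|}$. The lemma follows from \eqref{eq:exp}, \eqref{eq:PK} and \eqref{eq:coll}.
\end{proof}

We have $\one(N_u=n)=\sum_{|A|=n}P_AQ_{A^{\mathrm c}}$. If $|A|-|A'|\ge\epsilon N$, then $M=A\setminus A'$ has at least $\epsilon N$ elements. The product $P_AQ_{A^{\mathrm c}}$ contains the factor $P_M$, and $P_{A'}Q_{(A')^{\mathrm c}}$ contains the factor $Q_M$. Lemma~\ref{lem:path} and its adjoint therefore show that
\[
\|\one(N_u=n)\,e^{-\tau H_N}\,\one(N_u=n')\|\le C^N\epsilon_N^{\epsilon N}\qquad\text{if }|n-n'|\ge\epsilon N .
\]
We now return to the symmetric subspace and write $\Pi(A)=\one(X_N\in A)$. The vector $X_N$ takes at most $(N+1)^k$ values. Applying the last bound to $u_1,\dots,u_k$, we find
\begin{equation}\label{eq:opnorm}
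N^{-1}\log\|\Pi(A_1)e^{-\tau H_N}\Pi(A_2)\|\to-\infty
\end{equation}
for any two sets at positive distance.

Let $A_3$ be the set of points whose distance to $A_2$ is less than half the distance between $A_1$ and $A_2$. We insert $\Pi(A_3)+\Pi(A_3^{\mathrm c})$ between the two factors of $e^{-\beta H_N/2}=e^{-\tau H_N}e^{-\tau H_N}$ and obtain
\[
\|\Pi(A_1)e^{-\beta H_N/2}\Pi(A_2)\|_{\mathrm{HS}}\le\Big(\|\Pi(A_1)e^{-\tau H_N}\Pi(A_3)\|+\|\Pi(A_3^{\mathrm c})e^{-\tau H_N}\Pi(A_2)\|\Big)\|e^{-\tau H_N}\|_{\mathrm{HS}}.
\]
Since $H_N\ge\dd\Upsilon(h)$, we have $\|e^{-\tau H_N}\|^2_{\mathrm{HS}}\le\prod_{j\ge1}(1-e^{-\beta E_j/2})^{-1}\le e^{CN}$. By \eqref{eq:free}, $Z_N\ge e^{-CN}$. The proposition now follows from \eqref{eq:opnorm}. \qed

\subsection{Proof of Theorem~\ref{thm:LDP}}\label{sec:LDP}

The sublevel sets of $I$ are continuous images of those of $\cE$ in $\cS$, and hence compact.

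\subsubsection*{Upper bound}

Let $A$ be closed, $\Pi=\one(X_N\in A)$ and $p_N=\Pc(X_N\in A)$. Consider a subsequence along which $-\log p_N/(\beta N)$ converges to some $\lambda<\infty$. We have to show that $\lambda\ge\inf_AI$. Define
\[
\Gamma_N=p_N^{-1}(\Gamma_N^\can)^{1/2}\,\Pi\,(\Gamma_N^\can)^{1/2}\le p_N^{-1}\Gamma_N^\can .
\]
By \eqref{eq:ent1} and \eqref{eq:free},
\[
\cF(\Gamma_N)\le F_N-\beta^{-1}\log p_N=F^{\mathrm{id}}+N(\eth+e^\GP+\lambda)+o(N).
\]
Proposition~\ref{prop:lower} yields a further subsequence and a measure $\mu$ with $\int(\cE-e^\GP)\,\dd\mu\le\lambda$.

For $\epsilon>0$, let $\Pi'=\one(\operatorname{dist}(X_N,A)>\epsilon)$. Since $p_N\ge e^{-N}$, Proposition~\ref{prop:comm} gives
\[
\Tr[\Pi'\Gamma_N]=p_N^{-1}\|\Pi'(\Gamma_N^\can)^{1/2}\Pi\|^2_{\mathrm{HS}}\to0 .
\]
The limit law of $X_N$ in $\Gamma_N$ is therefore supported in $A$. That is, $(|\langle u_i,\phi\rangle|^2)_i\in A$ for $\mu$-almost every $\phi$. For these $\phi$ we have $\cE(\phi)-e^\GP\ge\inf_AI$, and hence $\lambda\ge\inf_AI$.

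\subsubsection*{Lower bound}

Let $A$ be open, and let $\phi\in\cS$ satisfy $\cE(\phi)<\infty$ and $(|\langle u_i,\phi\rangle|^2)_i\in A$. By density we may assume that $u=\phi/\sqrt\kappa$ is a finite linear combination of the $\varphi_j$. Let $\Gamma_N$ be the states of Proposition~\ref{prop:upper} with $s=0$. Then $\Tr[\one(X_N\in A)\Gamma_N]\to1$. By \eqref{eq:ent1} and \eqref{eq:free},
\[
S(\Gamma_N|\Gamma_N^\can)\le\beta N\big(\cE(\phi)-e^\GP+\epsilon+o(1)\big).
\]
From \eqref{eq:ent3} and $\beta N\to\infty$ we obtain
\[
\liminf_{N\to\infty}(\beta N)^{-1}\log\Pc(X_N\in A)\ge-\big(\cE(\phi)-e^\GP+\epsilon\big).
\]
We let $\epsilon\to0$ and optimize over $\phi$. \qed

\subsection{Proof of Theorem~\ref{thm:tails}}\label{sec:tails}

The rate function of $N_0/N$ vanishes only at $\kappa$. By Theorem~\ref{thm:LDP}, $N_0/N\to\kappa$ in probability. Since $N_0\le N$, we also have $\Ec[N_0]/N\to\kappa$.

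\subsubsection*{Left tail}

The function $J$ is nondecreasing, and Theorem~\ref{thm:LDP} shows that all limit points of $-(\beta N)^{-1}\log\Pc(N_0<(1-\eta)\Ec[N_0])$ lie between $J(\eta-)$ and $J(\eta+)$. Compactness of the sublevel sets of $\cE$ gives $J(\eta-)=J(\eta)$.

To prove $J(\eta+)=J(\eta)$, write a minimizer as $cu_0+\psi$ with $\psi\perp u_0$. We have $\psi\ne0$ because $\eta>0$. If $c=0$, the minimizer is admissible for all larger $\eta$. Otherwise we decrease $|c|$ slightly and rescale $\psi$ so as to stay in $\cS$. This lowers the overlap with $u_0$ and changes $\cE$ continuously.

For the last claim we use \eqref{eq:hGP} and complete the square. For $\phi\in\cS$, this gives
\begin{equation}\label{eq:square}
\cE(\phi)-e^\GP=\langle\phi,h^\GP\phi\rangle+4\pi\fa\int\big(|\phi|^2-\kappa u_0^2\big)^2 .
\end{equation}
Hence $J(\eta)\ge\eta\kappa E_1^\GP$. Let $w$ be a real normalized eigenfunction of $h^\GP$ with eigenvalue $E_1^\GP$. The choice $\phi=\sqrt{(1-\eta)\kappa}\,u_0+\ii\sqrt{\eta\kappa}\,w$ gives
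\[
J(\eta)\le\eta\kappa E_1^\GP+4\pi\fa\eta^2\kappa^2\|w^2-u_0^2\|^2 .
\]

\subsubsection*{Right tail}

Let $x=(1+\eta)\kappa$. The claim for $x>1$ follows from $N_0\le N$, so we assume $x<1$. By \eqref{eq:free} and \eqref{eq:sum2}, $\log Z_N=N\fp(0)+o(N)$.

Since $u_0>0$, the operator $e^{sN_0/2}=\prod_i[1+(e^{s/2}-1)|u_0\rangle\langle u_0|_i]$ on $L^2(\Omega^N)$ preserves positivity for $s\ge0$. So does the projection $P_{\mathrm{sym}}$ onto symmetric functions. By Lemma~\ref{lem:cloud}, the difference $h^\GP-h$ is bounded. The Feynman--Kac formula and $v\ge0$ thus show that the kernel of $e^{-\beta H_N/2}$ is nonnegative and at most $e^{C\beta N}$ times that of $\exp(-\beta\sum_ih_i^\GP/2)$. With $E_j^\GP$ the eigenvalues of $h^\GP$, we conclude that
\begin{align*}
Z_N\,\Ec[e^{sN_0}]&=\|e^{sN_0/2}e^{-\beta H_N/2}P_{\mathrm{sym}}\|_{\mathrm{HS}}^2\le e^{C\beta N}\Tr\big[e^{sN_0}e^{-\beta\dd\Upsilon(h^\GP)}\big]\\
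&\le e^{C\beta N+sN}\prod_{j\ge1}\big(1-e^{-\beta E_j^\GP-s}\big)^{-1}.
\end{align*}
In the last step we wrote $N_0$ as $N$ minus the number of excited particles, and dropped the constraint that this number is at most $N$. The $E_j^\GP$ also satisfy \eqref{eq:weyl}, so the product equals $e^{N\fp(s)+o(N)}$. Markov's inequality gives
\begin{equation}\label{eq:rightupper}
\limsup_{N\to\infty}\frac1N\log\Pc\big(N_0>(1+\eta)\Ec[N_0]\big)\le\inf_{s\ge0}\big[\fp(s)-\fp(0)+s(1-x)\big].
\end{equation}

For the lower bound, let $s_0>0$ solve $\kappa_{s_0}=x$, and let $s>s_0$. Choose a normalized finite linear combination $u$ of the $\varphi_j$ with $\kappa_s|\langle u_0,u\rangle|^2>x$. In the states $\Gamma_N$ of Proposition~\ref{prop:upper}, the event in \eqref{eq:rightupper} has probability tending to one. By \eqref{eq:ent1} and \eqref{eq:uppers},
\[
S(\Gamma_N|\Gamma_N^\can)=\beta\cF(\Gamma_N)+\log Z_N\le-N\big[\fp(s)-\fp(0)+s(1-\kappa_s)\big]+o(N).
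\]
We apply \eqref{eq:ent3} and let $s\downarrow s_0$. The resulting lower bound $\fp(s_0)-\fp(0)+s_0(1-x)$ is at least the right-hand side of \eqref{eq:rightupper}. \qed

\subsection{Proof of Theorem~\ref{thm:torus}}\label{sec:torus}

On the torus, \eqref{eq:square} reads
\begin{equation}\label{eq:torusE}
\cE(\phi)-e^\GP=\int|\nabla\phi|^2+4\pi\fa\int(|\phi|^2-\kappa)^2 .
\end{equation}

\subsubsection*{Non-convexity}

Write $\phi=c+\psi$ with $\int\psi=0$ and $|c|^2=x$. Then \eqref{eq:torusE} is at least $4\pi^2(\kappa-x)$. Equality holds if and only if $|\phi|^2=\kappa$ and
\[
\psi=\sum_{j=1}^3\big(c_j^+e^{2\pi\ii x_j}+c_j^-e^{-2\pi\ii x_j}\big).
\]
Such a $\psi$ changes sign under translation by $(\frac12,\frac12,\frac12)$. The condition $|\phi|^2=\kappa$ therefore implies that $\Re(\overline c\psi)=0$ and that $|\psi|$ is constant.

If $c\ne0$, then $\psi/(\ii c)$ is real and continuous, with constant modulus and mean zero. Hence $\psi=0$ and $x=\kappa$. If $c=0$, the vanishing of the nonconstant Fourier coefficients of $|\psi|^2$ gives $c_j^+\overline{c_j^-}=0$ and, for $j\ne m$,
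\[
c_j^+\overline{c_m^-}+c_m^+\overline{c_j^-}=0,\qquad c_j^+\overline{c_m^+}+c_m^-\overline{c_j^-}=0 .
\]
Thus exactly one of the six coefficients is nonzero. The cases of equality are therefore the constants and the \emph{currents} $\sqrt\kappa\,e^{\ii p\cdot x}$ with $|p|=2\pi$, up to a phase.

The infimum in \eqref{eq:I} is attained for $0\le x\le\kappa$, so the claims about $I$ and $J$ in part (a) follow. By Varadhan's lemma \cite[Theorem~4.3.1]{DZ}, the limit in \eqref{eq:mgf} equals $\max_{0\le x\le\kappa}[-tx-I(x)]$. This maximum is attained at an endpoint, which gives \eqref{eq:mgf}.

\subsubsection*{Stability of the currents}

Up to a phase, an element of $\cS$ close to a current has the form $\phi=e^{\ii p\cdot x}(c+\psi)$ with $\int\psi=0$ and $c=(\kappa-\|\psi\|^2)^{1/2}$. By \eqref{eq:torusE} and Sobolev's inequality,
\[
\cE(\phi)-e^\GP=4\pi^2\kappa+q(\psi)+O(\|\psi\|_{H^1}^3),\qquad q(\psi)=\sum_{k\ne0}(k^2+2p\cdot k)|\hat\psi_k|^2+16\pi\fa\kappa\int(\Re\psi)^2 ,
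\]
where $k\in2\pi\mathbb{Z}^3$. Let $\mathfrak{g}=8\pi\fa\kappa$. The form $q$ is a sum over pairs $\{k,-k\}$ of quadratic forms in $(\hat\psi_k,\overline{\hat\psi_{-k}})$, with the Bogoliubov matrices
\[
\begin{pmatrix}k^2+2p\cdot k+\mathfrak{g}&\mathfrak{g}\\ \mathfrak{g}&k^2-2p\cdot k+\mathfrak{g}\end{pmatrix}.
\]
The smaller eigenvalue is $k^2+\mathfrak{g}-\sqrt{4(p\cdot k)^2+\mathfrak{g}^2}$. It has the sign of $k^2(k^2+2\mathfrak{g})-4(p\cdot k)^2$.

If $\fa\kappa<3\pi/4$, that is $\mathfrak{g}<6\pi^2$, this eigenvalue is negative for $k=p$. There are then functions $\phi\in\cS$ arbitrarily close to a current with $\cE(\phi)-e^\GP<4\pi^2\kappa$. Since $|\int\phi|^2$ is arbitrarily small for these functions, part (b) follows.

If $\mathfrak{g}>6\pi^2$, the eigenvalue is positive for all $k\ne0$, and it is at least $k^2/2$ for large $k$. Hence $q$ is coercive in $H^1$, and the currents are strict local minimizers of $\cE$ on $\cS$, up to a phase. We claim that there is $x_*\in(0,\kappa)$ such that
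\begin{equation}\label{eq:claim}
\phi\in\cS,\quad\Big|\int\phi\,\Big|^2\le x_*,\quad\cE(\phi)-e^\GP\le4\pi^2\kappa\qquad\Longrightarrow\qquad\phi\text{ is a current}.
\end{equation}
Otherwise there is a sequence of counterexamples with $\int\phi\to0$. A subsequence converges weakly in $H^1$ and strongly in $L^4$. By the first part of the proof the limit is a current. Lower semicontinuity and the energy bound in \eqref{eq:claim} force the kinetic energies to converge, so the convergence is strong in $H^1$. This contradicts strict local minimality.

With $\eta_0=1-x_*/\kappa$, \eqref{eq:claim} gives $J(\eta)=4\pi^2\kappa$ for $\eta_0<\eta<1$. Finally, we apply Theorem~\ref{thm:LDP} to the constant function and the six plane waves. Consider the event that $N_0\le x_*N$ and that no plane wave is occupied by more than $(\kappa-\epsilon)N$ particles. By \eqref{eq:claim} and compactness, the infimum of the rate function over the corresponding closed set is strictly larger than $4\pi^2\kappa$. The event $N_0<(1-\eta)\Ec[N_0]$ implies $N_0\le x_*N$ for large $N$, and by Theorem~\ref{thm:tails} it has probability $\exp(-\beta N(4\pi^2\kappa+o(1)))$. The quotient of the two probabilities tends to zero, which proves part (c). \qed

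\end{document}
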